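\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ev}{ev}

\title{The Hutchings--Taubes gluing formula\\ by counting rational functions}
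\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hutchings and Taubes found a combinatorial formula for the signed number of
ways to glue two index $1$ pseudoholomorphic curves along branched covers of
$\R$-invariant cylinders. Their Part II expresses this number through relative
Euler numbers of obstruction bundles. Their Part I, assuming that result,
deduces the formula. We give a much shorter proof of the formula from the same
input. The zeroes to be counted are pairs of rational functions, and all are
positive. Their number is a sum over trees, which one commutation relation
turns into the required recursion. The estimates of Part I on the obstruction
bundle are rederived from a single integration by parts.
\end{abstract}

\section{Statement of the gluing theorem}

\subsection{Gluing pairs}

Let $Y$ be a closed $3$-manifold with a nondegenerate contact form. Let $J$ be
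a generic $\R$-invariant almost complex structure on $\R\times Y$ which takes
$\partial_s$ to the Reeb field and rotates the contact planes positively. The
ends of $J$-holomorphic curves are ordered and asymptotically marked. We fix
coherent orientations as in \cite{BM} and \cite[\S9]{HT2}, so that an index $1$
curve $u$ has a sign $\epsilon(u)$. They obey the following rule.
\begin{description}
\item[(O)] Exchanging two ends reverses the orientation exactly when both are
at positive hyperbolic orbits (these include even covers of negative
hyperbolic orbits). Moving a marking by one sheet reverses it exactly when the
end is at an even cover of a negative hyperbolic orbit.
\end{description}

Let $\gamma$ be an embedded elliptic orbit, with monodromy angle
$\theta\notin\Q$. A \emph{block} is a pair of lists of positive integers
$(a_1,\dots,a_k\mid b_1,\dots,b_l)$ with
\[
\sum a_i=\sum b_j,\qquad \sum\ceil{a_i\theta}-\sum\floor{b_j\theta}=1 .
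\]
By the index formula, blocks are the multiplicities of the positive and
negative ends of the connected index zero branched covers of $\R\times\gamma$,
and these covers have genus zero. Write
$(a_1,\dots,a_k)\ge_\theta(b_1,\dots,b_l)$ if the entries can be divided into
blocks.

\begin{definition}
A \emph{gluing pair} consists of immersed index $1$ curves $u_+,u_-$ such that:
\begin{itemize}
\item Neither is multiply covered, apart from unbranched covers of
$\R$-invariant cylinders. We call the ends of such covers \emph{trivial}.
\item At each embedded orbit, the negative ends of $u_+$ and the positive ends
of $u_-$ have the same total multiplicity.
\item At each elliptic orbit, the multiplicities of the $\R$-invariant
cylinders in $u_+$ form a $\ge_\theta$-minimal partition, and those in $u_-$ a
maximal one.
\end{itemize}
\end{definition}

Let $\mathcal G_\delta$ be the set of index $2$ curves, with the positive ends
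of $u_+$ and the negative ends of $u_-$, that consist of three pieces. Two are
$\delta$-small normal perturbations of $u_+\cap\{s\ge-1/\delta\}$ and
$u_-\cap\{s\le1/\delta\}$, translated by amounts $R_\pm$ with
$R_+-R_->2/\delta$. The third joins them within distance $\delta$ of the
cylinders over the intermediate orbits. For small $\delta$, take an open set
$U$ with $\mathcal G_{\delta'}/\R\subset U\subset\mathcal G_\delta/\R$ for some
$\delta'>0$, and with finitely many boundary points. The \emph{gluing count}
$\#G(u_+,u_-)$ is minus the signed number of these points
\cite[Def.~1.12]{HT1}.

\subsection{The gluing coefficients}

At an embedded orbit $\gamma$, let the $a_i$ be the multiplicities of the
negative ends of $u_+$, and the $b_j$ those of the positive ends of $u_-$.

Suppose $\gamma$ is hyperbolic. Set $c_\gamma=0$ unless the two lists agree up
to order, the $a_i$ are distinct if $\gamma$ is positive hyperbolic, and the
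$a_i$ are odd if $\gamma$ is negative hyperbolic. Otherwise set
$c_\gamma=\prod_m m^{r(m)}r(m)!$, where $m$ occurs $r(m)$ times among the $a_i$.

Suppose $\gamma$ is elliptic. Put
$\delta_\theta(a,b)=b\ceil{a\theta}-a\floor{b\theta}$. Define $f_\theta$ on
ordered blocks by $f_\theta(\,\mid\,)=1$ and
\begin{equation}\label{eq:f}
f_\theta(a_1,\dots,a_k\mid b)=\sum f_\theta(a_2,\dots,a_k\mid b')
\prod_{p=1}^q\delta_\theta(a_1-b_{j_1}-\dots-b_{j_{p-1}},\,b_{j_p}).
\end{equation}
The sum is over $j_1<\dots<j_q$ with
$b_{j_1}+\dots+b_{j_{q-1}}<a_1\le b_{j_1}+\dots+b_{j_q}$. The list $b'$ is
obtained by deleting $b_{j_1},\dots,b_{j_{q-1}}$ and replacing $b_{j_q}$ by
$b_{j_1}+\dots+b_{j_q}-a_1$. This last entry vanishes only if $k=1$, and is then
deleted too.

A block $B$ of ends is in \emph{standard order} if trivial ends come last in
each list and, among the other ends, $\ceil{a_i\theta}/a_i$ is nondecreasing and
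$\floor{b_j\theta}/b_j$ is nonincreasing. If $B$ has at most one trivial end,
let $c(B)$ be $f_\theta$ of $B$ in standard order. Otherwise let $c(B)=0$,
except that $c(a\mid a)=a$ always. Finally $c_\gamma=\sum\prod_Bc(B)$, summed
over all divisions of the ends at $\gamma$ into blocks.

\subsection{Statement of the main theorem}

Whenever possible, we list the intermediate ends at positive hyperbolic orbits
in the same order for $u_+$ and for $u_-$.

\begin{theorem}[{\cite[Thm.~1.13]{HT1}}]\label{thm:main}
For generic $J$ and every gluing pair,
\[
\#G(u_+,u_-)=\epsilon(u_+)\epsilon(u_-)\prod_\gamma c_\gamma ,
\]
where $\gamma$ runs over the embedded orbits covered by negative ends of $u_+$.
\end{theorem}

\subsection{Overview of the proof}

Like \cite{HT1}, we start from the analytic gluing theorem of \cite{HT2}, stated
below as Theorem~\ref{thm:input}. We do not reprove it. It expresses $\#G$
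through one relative Euler number for each block, and says nothing about the
values of these numbers. Our proof replaces \S\S2--6 of \cite{HT1} and assumes
none of their results. The compactness statements and cokernel estimates that
those sections provide for \cite{HT2} are proved afresh here.

In \cite{HT1} the Euler number is found by an induction over boundary strata,
followed by a computation of rotation rates, a determinant with several signs,
and an enumeration of admissible trees with edge pairings. We instead locate
the zeroes themselves. After \S\ref{sec:bundle} and \S\ref{sec:section} reduce
to a complex linear model, a zero is a pair of rational functions on $\PP^1$
with prescribed leading coefficients. In \S\ref{sec:count} we solve for these:
the poles cluster along a binary tree, and near each tree the equations are
nearly monomial. The trees that occur record the collisions of particles on a
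line. In \S\ref{sec:comb} we show that both their weighted number and $f_\theta$
are the same coefficient of one word in an enveloping algebra. The estimates are
proved in \S\ref{sec:estimates}.

Several ideas come from earlier work. The set-up, the special cokernel elements,
and the device of testing the section against them are from \cite{HT1,HT2}.
Section 4.1 of \cite{HT1} mentions an IHX relation, and a remark ending \S5
there proposes a direct count by trees but does not carry it out. Rooney
\cite{Ro} uses meromorphic forms to describe cokernels at hyperbolic orbits.
Lemma~\ref{lem:trop} is an elementary case of the correspondence between
tropical and algebraic curves \cite{Mi,NS,Ty}. The Lie algebra and the
collision argument of \S\ref{sec:comb} are adapted from the scattering diagrams
of \cite{KS} and \cite[\S1]{GPS}; see also \cite{MR} for brackets and
\cite{CJMR} for vacuum expectations in tropical counts. The contribution here
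is to identify the gluing problem with such a count, and to prove the estimates
briefly.

\section{The obstruction bundle}\label{sec:bundle}

\subsection{Notation for a block}

Until \S\ref{sec:end}, fix a block $B$ of $N\ge3$ ends of a gluing pair at an
elliptic orbit. Index its ends by a set $E$. Let $m_i$ be $a$ for an entry $a$
of the first list (a \emph{positive} end), and $-b$ for an entry $b$ of the
second (a \emph{negative} end). Put
\[
n_i=\ceil{m_i\theta},\qquad \mu_i=n_i-m_i\theta>0 .
\]
A subset as a subscript denotes the sum over that subset. Then $m_E=0$ and
$n_E=\mu_E=1$. A nonempty proper subset $I$ has $0<\mu_I<1$, so
\begin{equation}\label{eq:proper}
m_I\ne0,\qquad n_I=\ceil{m_I\theta}.
\end{equation}

\begin{lemma}\label{lem:trivial}
Let $*$ be a trivial end.
\begin{description}
\item[(a)] No other trivial end in $E$ has the same sign.
\item[(b)] If $*\notin I$ and $m_Im_*<0$, then $|m_I|>|m_*|$ unless
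$I=E\setminus\{*\}$.
\end{description}
\end{lemma}

\begin{proof}
By symmetry let $m_*=a>0$. For a second positive trivial end of multiplicity
$a'$, \eqref{eq:proper} shows that $(a,a'\mid a+a')$ is a block. If $m_I=-b$ with
$0<b<a$, then \eqref{eq:proper} for $I$ and $I\cup\{*\}$ shows that
$(a\mid b,a-b)$ is a block. Both contradict minimality. If $b=a$, then
$I\cup\{*\}=E$ by \eqref{eq:proper}.
\end{proof}

\subsection{Covers and cokernels}

Let $\M$ be the moduli space of marked genus zero branched covers of
$\R\times S^1$ with ends $m_i$. A point of $\M$ is a surface
$\Sigma=\PP^1\setminus\{p_i\}_{i\in E}$, a rational function
$w=e^{s+it}=e^z$ with divisor $-\sum m_ip_i$, and local coordinates $\zeta_i$ at
the $p_i$ with $\zeta_i^{-m_i}=w$. This is a complex manifold of dimension
$N-2$. The ramification points are the $N-2$ zeroes of $dz$. Let $\M_R$ be the
subset where they all have $|s|\le R$, and $\partial\M_R$ the part of it where
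one has $|s|=R$.

Collapsing each component of each level set of $s$ turns $\Sigma$ into a tree
with the metric $|ds|$. We write $\dist$ for distance in this tree. An edge
divides $E$ into a set $I$ and its complement. It corresponds to a cylinder of
degree $|m_I|$, on which $s$ increases towards $I$ if and only if $m_I>0$.

The asymptotic operator of the orbit is $L=i\partial_t+S(t)$, for a loop $S$ of
symmetric real $2\times2$ matrices. Changing the complex structure and the
trivialization of the contact planes joins $S$ to the constant $\theta$, through
loops with monodromy angle $\theta$. We let $S$ range over such a path, and all
constants will be uniform along it.

Let $\A(m,\eta)$ be the span of the eigenfunctions of $L$ on $\R/2\pi|m|\Z$ with
winding number $\sign(m)\eta$. We use the following facts from
\cite[\S3]{HWZ}. This space has dimension two. Its eigenvalues
$\lambda^-\le\lambda^+$ depend only on $\eta/m$, and its elements are pulled back
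from $\R/2\pi q\Z$, where $q$ is the denominator of $\eta/m$. The intervals
$[\lambda^-,\lambda^+]$ for different ratios are disjoint and move left as
$\eta/m$ increases. They are positive if $\eta/m<\theta$ and negative otherwise.
Put $\A_i=\A(m_i,n_i)$, and let $\lambda_i$ be the least absolute value of an
eigenvalue on $\A_i$.

On functions on $\Sigma$ define
\[
D=\bar\partial+\tfrac12S\,d\bar z=\tfrac12 d\bar z\,(\partial_s+L).
\]
A \emph{solution} is a smooth form $\sigma=\sigma_0\,d\bar z$ of at most
exponential growth with $D^*\sigma=0$, that is, $\partial_s\sigma_0=L\sigma_0$.
On the end $i$, a nonzero solution is a sum of terms $e^{\lambda s}$ times an
eigenfunction. The dominant term lies in some $\A(m_i,\eta)$, and we call
$\eta_i(\sigma)=\eta$ the \emph{order} of $\sigma$. Let $V(\eta)$ be the space of
solutions with $\eta_i(\sigma)\ge\eta_i$ for all $i$. The square integrable
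solutions form $\Coker D=V(n)$.

\begin{lemma}\label{lem:dim}
A nonzero solution has $N-2-\sum\eta_i(\sigma)$ zeroes, counted as zeroes of
$\bar\sigma$ with positive multiplicities. If $\sum\eta_i\le N-2$, the spaces
$V(\eta)$ form a vector bundle of real rank $2(N-1-\sum\eta_i)$. The operator
$D$ is injective on $L^2_1$.
\end{lemma}

\begin{proof}
The form $\bar\sigma$ satisfies a Cauchy--Riemann equation with a zeroth order
term, so its zeroes are isolated and positive. Near $p_i$ it winds like
$\zeta_i^{\eta_i(\sigma)-1}d\zeta_i$. This gives their number. The space
$V(\eta)$ is the kernel of $D^*$ with suitable exponential weights. Its index is
$2(N-1-\sum\eta_i)$, by deformation to $S=\theta$ and Riemann--Roch. An element
vanishing at $N-1-\sum\eta_i$ points is zero, so the dimension of the kernel is
at most the index. Hence the operator is onto. For $\eta=n$ this means that $D$
is injective.
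\end{proof}

The \emph{obstruction bundle} $\OO\to\M$ has fiber
$\operatorname{Hom}(\Coker D,\R)$, of rank $2(N-2)$. When $S=\theta$ it is
oriented dually to the complex orientation of $\Coker D$. In general it is
oriented by continuation along the path.

For distinct $i,j,k\in E$, let $V_{ijk}=V(\eta)$, where $\eta_h=n_h$ for
$h\in\{i,j,k\}$ and $\eta_h=n_h+1$ otherwise. Here $\sum\eta_h=N-2$. So $V_{ijk}$
has dimension two, and its nonzero elements are nowhere zero and have exactly
these orders. In particular, the $\A_i$-component of $\sigma_0$ on a circle in
the end $i$ gives an isomorphism $V_{ijk}\to\A_i$.

If $\sigma$ is nowhere zero, the argument principle shows that on the cylinder
cutting off $I$, the function $\sigma_0$ has winding number $\sign(m_I)$ times
\begin{equation}\label{eq:order}
\eta(I)=1+\sum_{i\in I}(\eta_i(\sigma)-1).
\end{equation}
For $\sigma\in V_{ijk}$ this gives $\eta(I)=n_I+1-|I\cap\{i,j,k\}|$.

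\subsection{Limits and estimates}

The next two results are proved in \S\ref{sec:estimates}. Norms are taken in a
smooth conformal metric that depends continuously and locally on the cover, and
equals $|dz|$ at distance at least $1$ from the ramification points.

\begin{proposition}\label{prop:limit}
Let $x_\nu\in\Sigma_\nu\in\M$ and $S_\nu\to S$, and translate so that
$s(x_\nu)=0$. Along a subsequence the following hold.
\begin{description}
\item[(a)] $(\Sigma_\nu,x_\nu)$ converges on balls of any fixed radius to a
pointed branched cover $\Sigma_\infty$ of genus zero. Its ends correspond to the
parts $I$ of a partition of $E$, and have signed multiplicities $m_I$.
\item[(b)] If $\sigma_\nu\in\Coker D$ is nowhere zero on $\Sigma_\nu$, then
positive multiples of $\sigma_\nu$ converge smoothly on compact sets to a nowhere
zero solution $\sigma_\infty$. Its orders are given by \eqref{eq:order}.
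\end{description}
\end{proposition}

\begin{corollary}\label{cor:est}
The space $\M_R$ is compact. Moreover, the following hold uniformly over
$\Sigma\in\M$ and nowhere zero $\sigma\in\Coker D$.
\begin{description}
\item[(a)] $|\sigma(y)|/|\sigma(x)|$ is bounded in terms of $\dist(x,y)$.
\item[(b)] On the cylinder cutting off $I$, let $\Pi\sigma$ be the circlewise
projection of $\sigma_0$ to $\A(m_I,\eta(I))$. Then
$|\sigma_0-\Pi\sigma|/|\sigma_0|\to0$ as the distance to the vertices tends to
infinity.
\item[(c)] We have
$\log|\sigma(y)|-\log|\sigma(x)|\le C+\sum_e\max_\pm(\lambda_e^\pm\Delta_e)$.
Here $\Delta_e$ is the change in $s$ along the edge $e$ on the path from $x$ to
$y$, and $\lambda_e^\pm$ are the eigenvalues of the space in (b).
\item[(d)] If $\sigma\in V_{ijk}$ and $x$ lies over the vertex where the paths
between $i,j,k$ meet, then $|\sigma(y)|\le Ce^{-\kappa\dist(x,y)}|\sigma(x)|$,
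with $\kappa>0$.
\item[(e)] Let $Z$ be a set of vertices of bounded diameter, at distance at
least $\rho$ from the other vertices. Form $\Sigma_Z$ by extending the cylinders
leaving $Z$ to infinity. On any fixed neighborhood of $Z$, the form $\sigma$
agrees with a nowhere zero solution on $\Sigma_Z$ up to a relative error that
tends to $0$ as $\rho\to\infty$.
\end{description}
\end{corollary}

Parts (b), (c) and (e) are Propositions 2.25, 2.21 and 6.3 of \cite{HT1}. Part
(e) is not needed below; we include it because \cite{HT2} refers back to these
results.

\section{The linearized section}\label{sec:section}

\subsection{The analytic input}

Call $\psi=(\psi_i)\in\bigoplus\A_i$ \emph{admissible} if $\psi_i=0$ exactly for
the trivial ends, and $\psi_j$ is not a deck translate of $\psi_i$ whenever
$i\ne j$ are nontrivial ends of the same sign with $n_i/m_i=n_j/m_j$. For
$\Sigma\in\M_R$, let $\Pi_i\sigma$ be the $\A_i$-component of $\sigma_0$ on the
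circle $|s|=R+1$ of the end $i$. For $r>1$ define a section of $\OO$ over $\M_R$
by
\begin{equation}\label{eq:s}
\fs(\Sigma)(\sigma)=\sum_{i\in E}\sign(m_i)\,e^{-\lambda_i(r-1)}
\langle\psi_i,\Pi_i\sigma\rangle .
\end{equation}
If each $\psi_i$ belongs to the eigenvalue closest to zero, this equals
\[
\sum_i\sign(m_i)\big\langle\psi_i,\sigma_0|_{|s|=R+r}\big\rangle,
\]
which is the linearized section of \cite{HT1,HT2}. When $\fs$ has no zero on
$\partial\M_R$, write $\#\fs^{-1}(0)$ for its relative Euler number, with $\M$
oriented as a complex manifold.

\begin{theorem}[{\cite[Thm.~1.1 and \S\S1.2--1.3]{HT2}}]\label{thm:input}
Let $J$ be generic and $(u_+,u_-)$ a gluing pair. The leading asymptotic
eigenfunctions of the ends in each block form an admissible $\psi$. For $r$
large, and $R$ large in terms of $r$,
\[
\#G(u_+,u_-)=\epsilon(u_+)\epsilon(u_-)\prod_\gamma z_\gamma .
\]
For elliptic $\gamma$, $z_\gamma=\sum\prod_Bz(B)$, summed over divisions into
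blocks, where $z(a\mid a)=a$ and $z(B)=\#\fs^{-1}(0)$ if $B$ has at least three
ends. For hyperbolic $\gamma$, $z_\gamma$ is the signed number of ways to pair
off ends of $u_+$ and $u_-$ of equal multiplicity and match their sheets. The
matching that preserves orders and markings counts $+1$, and the other signs
follow from {\rm(O)}.
\end{theorem}

The proof in \cite{HT2} is written for one block at one elliptic orbit, and
\S1.2 there records that the general case differs only in notation. We use the
theorem in the same generality as \cite[\S1.8]{HT1} does.

\subsection{Independence of the data}

\begin{proposition}\label{prop:inv}
Given a continuous path of pairs $(S,\psi)$ with $\psi$ admissible, there is
$r_0$ such that for $r\ge r_0$ and $R\ge r_0r$ none of the sections $\fs$
vanishes on $\partial\M_R$.
\end{proposition}

\begin{proof}
Otherwise there are zeroes $\Sigma_\nu$, for data converging to some $(S,\psi)$,
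with $r_\nu\to\infty$ and $R_\nu/r_\nu\to\infty$. By symmetry we may assume that
$\Sigma_\nu$ has a ramification point $x_\nu$ at $s=R_\nu$. Take a limit
$\Sigma_\infty$ as in Proposition~\ref{prop:limit}. It has at least three ends.
There is no ramification above $x_\nu$, so the positive ends of $\Sigma_\infty$
are single elements of $E$. Let $P$ be the set of these. Each negative end $I$ of
$\Sigma_\infty$ contains a negative element of $E$. Choose one from each, to form
a set $Q$.

We evaluate \eqref{eq:s} on nonzero $\sigma_\nu\in V_{ijk}$, with $i\in P$ and
$j,k\in P\cup Q$, scaled to converge to some $\sigma_\infty$. Only the terms
$i,j,k$ appear. The paths between these ends meet at bounded distance from
$x_\nu$. By Corollary~\ref{cor:est}(d), terms from $Q$ are therefore
$O(e^{-\kappa R_\nu})$, which is negligible compared with $e^{-\lambda_ir_\nu}$.
For a term $h\in P$, the limit $\Pi_h\sigma_\infty$ is nonzero, since
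$\sigma_\infty$ has order $n_h$ there. Because $\Pi_h$ is an isomorphism on
$V_{ijk}$, we can prescribe the direction of this limit for any one such $h$.

The set $P$ contains a nontrivial end. If not, then $P=\{*\}$ by
Lemma~\ref{lem:trivial}(a), and the negative ends of $\Sigma_\infty$, of which
there are at least two, violate Lemma~\ref{lem:trivial}(b). Let $i\in P$ be
nontrivial with $\lambda_i$ least. Suppose that $|Q|\ge2$, or that some $j\in P$
is trivial or has $\lambda_j>\lambda_i$. Take $j,k\in Q$ in the first case, and
$k\in Q$ in the second. With $\Pi_i\sigma_\infty$ parallel to $\psi_i$, the term
$i$ dominates \eqref{eq:s}, a contradiction.

So $Q=\{k\}$, and all ends in $P$ are nontrivial with the same ratio $n_i/m_i$.
Let $q$ be its denominator, and take $j\in P\setminus\{i\}$. The vanishing of
\eqref{eq:s} gives
\[
\langle\psi_i,\Pi_i\sigma_\infty\rangle+\langle\psi_j,\Pi_j\sigma_\infty\rangle=0 .
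\]
All multiplicities of $\Sigma_\infty$ are divisible by $q$, and its genus is
zero, so it lifts to $\R\times\R/2\pi q\Z$. Pulling back $e^{-(s-1)L}\psi_i$
gives a function $\phi$ with $D\phi=0$. At $s=1$ it equals $\psi_i$ on the end
$i$, and a deck translate $\psi'$ of $\psi_i$ on the end $j$. Both $\phi$ and
$\sigma_\infty$ decay on the negative end, and $\Pi_h\sigma_\infty=0$ for the
other $h\in P$. Green's formula on $\{s\le1\}$ thus gives the displayed equation
with $\psi'$ in place of $\psi_j$. Hence
$\langle\psi_j-\psi',\Pi_j\sigma_\infty\rangle=0$. But $\psi_j\ne\psi'$, and we
may take $\Pi_j\sigma_\infty$ parallel to $\psi_j-\psi'$.
\end{proof}

Among the $\psi$ that vanish at the trivial ends, admissibility fails only on
finitely many subspaces of codimension two. So any two admissible pairs are
joined by a path, and \emph{$z(B)$ may be computed with $S=\theta$ and any
admissible $\psi$}, taking $r$ and then $R$ large.

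\section{Combinatorics of the gluing coefficients}\label{sec:comb}

\subsection{The recursion as a commutation relation}

For subsets $I,J$ of $E$ put
\[
d(I,J)=m_In_J-m_Jn_I=m_I\mu_J-m_J\mu_I .
\]
If $m_I=a>0$ and $m_J=-b<0$, then $d(I,J)=\delta_\theta(a,b)$ by
\eqref{eq:proper}. Let $\fg$ have a basis $X_I$ indexed by the nonempty subsets
of $E$. Let $[X_I,X_J]$ be $d(I,J)X_{I\cup J}$ if $I$ and $J$ are disjoint, and
zero otherwise. The Jacobi identity holds because $d$ is skew and additive in
each argument. In the enveloping algebra $U$ we have, for disjoint $I$ and $J$,
\begin{equation}\label{eq:comm}
X_IX_J=X_JX_I+d(I,J)X_{I\cup J}.
\end{equation}
Let $\fg_\pm$ be the subalgebra spanned by the $X_I$ with $\pm m_I>0$. Then
$\fg=\fg_-\oplus\Q X_E\oplus\fg_+$. By the Poincar\'e--Birkhoff--Witt theorem,
there is a linear functional $\langle\,\cdot\,\rangle$ on $U$ that vanishes on
$\fg_-U+U\fg_+$ and has $\langle X_E\rangle=1$.

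\begin{lemma}\label{lem:f}
Let $I_1,\dots,I_k,J_1,\dots,J_l$ partition $E$, with $m_{I_i}=a_i>0$ and
$m_{J_j}=-b_j<0$. Then
\[
\langle X_{I_k}\cdots X_{I_1}X_{J_1}\cdots X_{J_l}\rangle
=f_\theta(a_1,\dots,a_k\mid b_1,\dots,b_l).
\]
\end{lemma}

\begin{proof}
Move $X_{I_1}$ to the right using \eqref{eq:comm}. At each $J_j$ it either passes,
or absorbs $J_j$ at the cost of a factor $\delta_\theta$. Stop as soon as the
moving set has $m\le0$. A term in which it reaches the right end with $m>0$ lies
in $U\fg_+$. The remaining terms are those of \eqref{eq:f}, with the moving set
left in the place of the last set it absorbed. Induct on $k$.
\end{proof}

\begin{remark}
Ends with equal $n_i/m_i$ commute, so $c(B)$ does not depend on how ties in the
standard order are broken. Applying \eqref{eq:comm} to $X_{I_2}X_{I_1}$ gives the
exchange identity that is stated without detailed proof in \cite[\S4.1]{HT1}.
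\end{remark}

\subsection{Histories}

Fix $c\in\R^E$. To each nonempty $I\subset E$ associate the line
\begin{equation}\label{eq:line}
\mu_Is+m_I\tau=c_I .
\end{equation}
We regard it as a particle with height $s$ at time $\tau$. Its velocity is
$-m_I/\mu_I$. The line of $I\sqcup J$ passes through any common point of the
lines of $I$ and $J$. Call $c$ \emph{generic} if no two disjoint sets have the
same height at time $0$, and no three pairwise disjoint sets have concurrent
lines. This excludes finitely many hyperplanes.

Let $\T$ be a rooted binary tree whose leaves are the elements of a subset of
$E$. Identify each internal vertex with the set $K=I\sqcup J$ of leaves
descending from it, where $I,J$ are its children. From now on ``vertex'' means
internal vertex. Put $W(\T)=\prod_K|d(I,J)|$. If $W(\T)\ne0$, the lines of $I$
and $J$ cross at one point $(s_K,\tau_K)$. We call $\T$ a \emph{history} if
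$W(\T)\ne0$ and $\tau_K$ increases strictly towards the root. A history is
\emph{positive} if all $\tau_K>0$.

\begin{lemma}\label{lem:hist}
Let $c$ be generic, and let $i_1,\dots,i_N$ list $E$ in order of decreasing
height at time $0$. The total weight of the positive histories on $E$ is
$\langle X_{i_1}\cdots X_{i_N}\rangle$.
\end{lemma}

\begin{proof}
A \emph{state} at time $\tau\ge0$ is a partition of $E$, together with a history
on each part whose vertices have times in $(0,\tau)$. To it assign the product of
the weights times $X_{I_1}\cdots X_{I_q}$, where the parts are listed by
decreasing height at time $\tau$. Let $\Omega(\tau)\in U$ be the sum over all
states. It is defined except at finitely many crossing times.

Suppose two parts $I,J$ of a state cross, with $I$ higher just before. By
genericity they are adjacent in the list, and comparing velocities gives
$d(I,J)>0$. The state can continue in two ways: the parts pass, or they merge.
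These are the two terms on the right of \eqref{eq:comm}. Simultaneous crossings
involve disjoint pairs and are treated independently. So $\Omega$ is constant,
equal to $\Omega(0)=X_{i_1}\cdots X_{i_N}$.

For large $\tau$ the parts are ordered by velocity. If there are at least two,
the highest has $m_I<0$, because $m_E=0$. Such states are killed by
$\langle\,\cdot\,\rangle$. The others are the positive histories on $E$.
\end{proof}

\section{Counting the zeroes}\label{sec:count}

We now prove that $z(B)=c(B)$. Take $S=\theta$, and put $T=R+r$.

\subsection{Zeroes as rational functions}

Now $\psi_i=\psi_i^0e^{\sqrt{-1}\,n_it/m_i}$ with $\psi_i^0\in\C$, and
$\lambda_i=\mu_i/|m_i|$. The kernel of $D$ consists locally of the functions
$e^{-\theta s}f$ with $f$ holomorphic. On the end $i$, the one that equals
$\psi_i$ at $|s|=T$ is
\[
\phi_i=g_ie^{-\theta s}\zeta_i^{-n_i},\qquad g_i=\psi_i^0e^{-\lambda_iT}.
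\]
Let $\beta_i$ be a cutoff function on this end, equal to $1$ near $p_i$. For
$\sigma\in\Coker D$, the pairing of $\phi_i$ with $\sigma_0$ on a circle does not
depend on $s$. So $\fs(\Sigma)(\sigma)$ is a fixed positive multiple of
$\langle D\sum\beta_i\phi_i,\sigma\rangle_{L^2}$. The $L^2$ inner product
identifies $\OO_\Sigma$, as an oriented space, with the complex vector space
$L^2/\operatorname{im}D$. Up to that multiple, $\fs(\Sigma)$ is then the image of
$g$ under a complex linear map $\C^E\to\OO_\Sigma$.

The function $e^{-\theta s}\zeta_i^{-k}$ is square integrable on the end $i$
exactly when $k<n_i$. So $g$ is in the kernel of this map if and only if there is
a rational function $f$, holomorphic on $\Sigma$, with
\begin{equation}\label{eq:lead}
f=\zeta_i^{-n_i}(g_i+O(\zeta_i))\quad\text{for all }i\in E .
\end{equation}
Such functions are the sections of $\OO_{\PP^1}(\sum n_ip_i)$, a line bundle of
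degree one. They form a rank two holomorphic bundle $H\to\M$, and the map
$\ev:f\mapsto g$ is injective on its fibers. Comparing ranks gives
$\OO=\C^E/\ev(H)$. Thus $\fs$ is a holomorphic section, and its zeroes correspond
to the points of $\ev^{-1}(g)$ over $\M_R$. A point where $\ev:H\to\C^E$ is a
local biholomorphism gives a nondegenerate zero, which counts $+1$.

Suppose $B$ has at least two trivial ends. A section of degree one with two
zeroes vanishes, so a zero of $\fs$ would force $g=0$. But $B$ has a nontrivial
end, by Lemma~\ref{lem:trivial}(a) and $N\ge3$. Hence $z(B)=0=c(B)$.

From now on $B$ has at most one trivial end $*$. Once $r$ and $R$ are fixed, we
may replace $\psi_*=0$ by a sufficiently small nonzero value without changing the
Euler number, since $\partial\M_R$ is compact. Then every $g_i$ is nonzero, so
$f$ has a single zero in $\Sigma$. There is a coordinate $x$ on $\PP^1$, unique
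up to translation, in which this zero is at infinity and
\[
f=\prod_j(x-p_j)^{-n_j},\qquad w=A\prod_j(x-p_j)^{-m_j},\qquad A\in\C^* .
\]
Evaluating $w^{n_i}f^{-m_i}$ at $p_i$ turns \eqref{eq:lead} into
\begin{equation}\label{eq:F}
F_i(A,p):=A^{n_i}\prod_{j\ne i}(p_i-p_j)^{d(i,j)}=g_i^{-m_i},\qquad i\in E .
\end{equation}
The unknowns are $A$ and the distinct points $p_i$ modulo translation.

A solution of \eqref{eq:F} has $\prod|m_i|$ markings $(\zeta_i)$. The marked
solutions are exactly the solutions of \eqref{eq:lead} for the $\prod|m_i|$
vectors $(\omega_ig_i)$ with $\omega_i^{m_i}=1$. Our choice of $\psi$ will remain
admissible under all changes of phase, so all these vectors give the Euler
number $z(B)$. Therefore \emph{$z(B)$ is the number of solutions of
\eqref{eq:F} whose ramification points have $|s|\le R$}, provided that these
solutions are nondegenerate.

\subsection{Solving the equations}

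\begin{lemma}\label{lem:trop}
There are a finite union $\mathcal H\subset\R^E$ of linear hyperplanes and a
constant $C_0$ with the following property. Let $b\in(\C^*)^E$, and suppose that
$c=(\log|b_i|)$ is at distance greater than $C_0$ from $\mathcal H$. Then $c$ is
generic, and all solutions of $F=b$ are nondegenerate. They are divided among the
histories on $E$, with $W(\T)$ solutions belonging to $\T$. The ramification
points of a solution belonging to $\T$ correspond to the vertices $K\ne E$, and
have $|s-s_K|\le C_0$.
\end{lemma}

\begin{proof}
\emph{Step 1: the linear problem.} Fix a tree $\T$ on $E$. Write $I\vee j$ for
the smallest vertex containing $I$ and $j$. Take real variables $\alpha$ and
$\rho_K$, one for each vertex, and define a linear map by
\[
\Lambda_\T(\alpha,\rho)_i=n_i\alpha+\sum_{j\ne i}d(i,j)\rho_{i\vee j}.
\]
If $c=\Lambda_\T(\alpha,\rho)$ and $I$ is a leaf or vertex, then the terms
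internal to $I$ cancel in $c_I$, leaving
\[
c_I=n_I\alpha+\sum_{j\notin I}d(I,j)\rho_{I\vee j}.
\]
Use these rows for $I=E$ and for one child $I$ of each vertex $K=I\sqcup J$. This
is a unimodular change of rows. The new matrix is triangular, with diagonal
entries $1$ and $d(I,J)$. Hence $|\det\Lambda_\T|=W(\T)$.

Suppose $W(\T)\ne0$. Substitution in \eqref{eq:line} shows that
\begin{equation}\label{eq:vertex}
s_K=\alpha-\sum_{j\in E}m_j\rho_{K\vee j},\qquad
\tau_K=\theta\alpha+\sum_{j\in E}\mu_j\rho_{K\vee j}.
\end{equation}
If a child $I$ of $K$ is a vertex, then $\tau_K-\tau_I=\mu_I(\rho_K-\rho_I)$. So
$\T$ is a history exactly when $\Lambda_\T^{-1}c$ lies in the open cone
$\mathcal C_\T$ where all the \emph{gaps} $\rho_K-\rho_I$ are positive.

Let $\mathcal H$ contain the nongeneric $c$, the images of the singular maps
$\Lambda_\T$, and all the sets $\Lambda_\T(\partial\mathcal C_\T)$. Below, $O(1)$
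denotes a bound depending only on $B$.

\emph{Step 2: each solution determines a history.} Given a solution, start with
the single points $p_i$ and repeatedly merge the two closest groups. This builds
a tree $\T$. Let $e^{\rho_K}$ be the distance between the two groups merged at
$K$, and let $\alpha=\log|A|$. The gaps are nonnegative, and
\[
0\le\log|p_i-p_j|-\rho_{i\vee j}\le\log N .
\]
Thus $c=\Lambda_\T(\alpha,\rho)+O(1)$. If $C_0$ is large, it follows that $\T$ is
a history, that $(\alpha,\rho)=\Lambda_\T^{-1}c+O(1)$, and that the gaps are as
large as we wish.

\emph{Step 3: the solutions with a given history.} Order $E$, and put
$y_K=p_{\min I}-p_{\min J}$ for each vertex $K=I\sqcup J$. Use the coordinates
$Y=(\log A,\log y_K)\in(\C/2\pi\sqrt{-1}\,\Z)^N$. By Step 2 it suffices to
consider the region where $\operatorname{Re}Y$ is within a fixed distance of
$\Lambda_\T^{-1}c$. For $i\in I$ and $j\in J$, the difference $p_i-p_j$ is $y_K$
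plus a sum of terms $\pm y_{K'}$ with $K'\subsetneq K$. So on this region
\[
\log F=\Lambda_\T Y+\text{constant}+\mathcal E(Y),
\]
where the constant is imaginary and $\mathcal E$ is as $C^1$-small as we wish.
Without $\mathcal E$, the equation $F=b$ has $|\det\Lambda_\T|=W(\T)$ solutions.
They have real part $\Lambda_\T^{-1}c$, and their mutual distances are bounded
below. By the contraction principle, each perturbs to exactly one solution of
$F=b$, this solution is nondegenerate, and there are no others in the region.
Since the gaps are large, Step 2 assigns the tree $\T$ to each of them.

\emph{Step 4: ramification.} For $K=I\sqcup J\ne E$, put $x=p_{\min J}+y_Ku$. On
compact subsets of $\C\setminus\{0,1\}$, the form $dw/w$ is close to
\[
-\Big(\frac{m_I}{u-1}+\frac{m_J}{u}\Big)du .
\]
By \eqref{eq:proper}, this has a simple zero at $u=m_J/m_K\notin\{0,1,\infty\}$.
So there is a ramification point nearby. At it,
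$\log|x-p_j|=\rho_{K\vee j}+O(1)$ for all $j$. Hence different $K$ give different
points, and $s=s_K+O(1)$ by \eqref{eq:vertex}. This accounts for all $N-2$
ramification points.
\end{proof}

\subsection{Which solutions lie in $\M_R$}

For $b_i=g_i^{-m_i}$, the height of the particle $i$ at time $0$ is
\[
c_i/\mu_i=\sign(m_i)(T+\xi_i),\qquad \xi_i=-\lambda_i^{-1}\log|\psi_i^0| .
\]
Put $B$ in standard order. We make three choices, in turn.
\begin{enumerate}
\item For the nontrivial ends, choose $\xi_i>0$ strictly increasing along each
of the two lists. This makes $\psi$ admissible whatever its phases. We also
require the vector $(\sign(m_i)\mu_i\xi_i)$ to be further than $C_0$ from each
hyperplane of $\mathcal H$ whose equation does not involve $c_*$. This is
possible because the other conditions define an open cone.
\item Choose $r>C_0$ large, and then $R$ large. The equation of each of those
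hyperplanes, evaluated on $c$, is an affine function of $T$. Whether or not this
function is constant, $c$ is further than $C_0$ from the hyperplane for large
$T$.
\item If there is a trivial end, choose $\xi_*$ very large, that is, $\psi_*$
very small. Then $c$ is far from the remaining hyperplanes too.
\end{enumerate}
Lemma~\ref{lem:trop} now applies. From top to bottom, the particles at time $0$
are $a_k,\dots,a_1,b_1,\dots,b_l$. By Lemmas~\ref{lem:hist} and~\ref{lem:f}, the
positive histories have total weight $c(B)$. The equality $z(B)=c(B)$ therefore
follows from the next lemma.

\begin{lemma}
A history on $E$ that is not positive has a vertex $K\ne E$ with $|s_K|>R+C_0$.
In a positive history, every vertex $K\ne E$ has $|s_K|<R-C_0$.
\end{lemma}

\begin{proof}
An earliest vertex joins two single particles, and is not the root since
$N\ge3$. At times $\tau\le0$ every single particle has $|s|\ge T>R+C_0$. This
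proves the first claim.

The speed of the particle $i$ is $1/\lambda_i$. By the standard order, among
nontrivial particles of one sign those in front are at least as fast as those
behind, so they do not meet at positive times. Let
$\tau_0=\frac12T\min\lambda_i$. No particle reaches $s=0$ by time $\tau_0$, and
$*$ is too far away to meet another particle by then. So all vertices of a
positive history come after $\tau_0$. By time $\tau_0$ each particle has moved
inwards by at least a fixed fraction of $T$. As $R$ is large, the nontrivial ones
then have $|s|\le h:=R-C_0-1$.

By symmetry it suffices to exclude a vertex $K\ne E$ above height $h$. Here let
$*$ denote the trivial end only if it is positive. All other particles have
height at most $h$ at time $\tau_0$. We claim that if a vertex $K$ is above $h$,
then each child $I\ne\{*\}$ has $m_I<0$, and $m_K<0$ unless $K=E$.

We induct on $\tau_K$. If $I$ is a vertex above $h$, then $m_I<0$ by induction.
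Otherwise $I$ was at height at most $h$ at an earlier time, namely $\tau_I$ or
$\tau_0$. It is therefore rising, and again $m_I<0$. The assertion about $m_K$
follows by addition, using Lemma~\ref{lem:trivial}(b) if one child is $\{*\}$.
This proves the claim.

So a vertex $K\ne E$ above $h$ continues to rise, and all its ancestors are above
$h$. Since $m_E=0$, the children of the root must be $\{*\}$ and
$E\setminus\{*\}$. The latter is a vertex above $h$. Its two children thus have
negative values of $m$ with sum $-m_*$, contrary to Lemma~\ref{lem:trivial}(b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:end}

By Theorem~\ref{thm:input} we must show that $z_\gamma=c_\gamma$. For elliptic
$\gamma$, we have proved $z(B)=c(B)$ for blocks with at least three ends. For two
ends, both sides equal $a=\delta_\theta(a,a)$.

Let $\gamma$ be hyperbolic. There are no matchings unless the two lists agree up
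to order. If $\gamma$ is positive hyperbolic and a multiplicity is repeated,
exchanging the two ends is a sign-reversing involution on matchings, by (O). If
$\gamma$ is negative hyperbolic and some multiplicity $m$ is even, the $m$ ways of
matching the sheets of that end alternate in sign. In both cases $z_\gamma=0$. In
the remaining cases (O) shows that all $\prod_m m^{r(m)}r(m)!$ matchings are
positive. \qed

\section{Proofs of the estimates}\label{sec:estimates}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
(a) Fix $o\in E$. Choose the coordinate $x$ on $\Sigma_\nu$ so that $x_\nu=0$,
$p_o=\infty$ and $\min|p_i|=1$. Pass to a subsequence along which $w(x_\nu)$ and
all the $p_i$ converge. The $p_i$ have at least two distinct limits, none of
them $0$. Partition $E$ according to these limits. The functions
\[
w=w(x_\nu)\prod_{i\ne o}(1-x/p_i)^{-m_i}
\]
converge away from the limit points. The limit function has order $-m_I$ at the
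limit of the part $I$, and this is nonzero by \eqref{eq:proper}. So it defines a
branched cover $\Sigma_\infty$ with the stated ends. The metric $|dz|$ on
$\Sigma_\infty$ is complete, so the convergence holds on balls of any fixed
radius. Level sets of $s$ have bounded length, so balls may equally be measured
with $\dist$.

(b) The orders satisfy $\eta_i\ge n_i$ and $\sum\eta_i=N-2$, so we may assume
that they do not depend on $\nu$. The holomorphic forms
\[
\omega_\nu=\prod_{i\ne o}(1-x/p_i)^{\eta_i-1}dx
\]
converge to a nowhere zero form on $\Sigma_\infty$. They wind like
$\bar\sigma_\nu$ at each puncture, so $\bar\sigma_\nu=e^h\omega_\nu$ for a smooth
function $h=h_\nu$. The equation $2\partial_z\sigma_0=S\sigma_0$ gives
$|h_{\bar z}|\le C$. For each fixed $\nu$, the dominant terms of $\sigma_\nu$ show
that $dh$ is bounded on the ends.

Let $M$ be the degree of $w$. For any $y\in\Sigma_\nu$, put
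$\varphi=\exp(-\dist(\cdot,y)/2M)$. This is a function of $s$ alone on each
cylinder, with $|\varphi'|\le\varphi/2M$. We have
\[
(|h_z|^2-|h_{\bar z}|^2)\,ds\wedge dt=d\vartheta,\qquad
\vartheta=\tfrac{\sqrt{-1}}2\,h\,d\bar h .
\]
Each level circle has length at most $2\pi M$. Subtracting the mean of $h$ and
using Wirtinger's inequality gives
\[
\Big|\oint\vartheta\Big|\le\frac M2\oint|h_t|^2dt
\le M\oint(|h_z|^2+|h_{\bar z}|^2)\,dt .
\]
By Stokes' theorem, with no boundary terms because $\varphi$ decays,
\[
\int\varphi\,(|h_z|^2-|h_{\bar z}|^2)=-\int d\varphi\wedge\vartheta
\le\frac12\int\varphi\,(|h_z|^2+|h_{\bar z}|^2).
\]
The tree has a bounded number of edges, so $\int\varphi\,ds\,dt$ is bounded.
Hence
\begin{equation}\label{eq:energy}
\int\varphi\,|h_z|^2\le3\int\varphi\,|h_{\bar z}|^2\le C',
\end{equation}
with $C'$ independent of $\nu$ and $y$.

The Dirichlet integral is conformally invariant. So on each compact subset of
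$\Sigma_\infty$, including near ramification points, $dh_\nu$ is bounded in $L^2$
and $\bar\partial h_\nu$ in $L^\infty$. The Poincar\'e inequality and interior
estimates for $\bar\partial$ then bound $h_\nu-h_\nu(x_\nu)$ locally uniformly.
Scale $\sigma_\nu$ so that $\operatorname{Re}h_\nu(x_\nu)=0$. By elliptic
regularity, a subsequence converges smoothly on compact sets to a nowhere zero
form $\sigma_\infty$ with $D^*\sigma_\infty=0$.

Since $y$ was arbitrary in \eqref{eq:energy}, the same estimates bound the
oscillation of the limit of $h_\nu$ uniformly on unit segments of the ends of
$\Sigma_\infty$. So this limit grows at most linearly, and $\sigma_\infty$ at most
exponentially. Its orders are winding numbers on large circles, and are given by
\eqref{eq:order}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:est}]
For a sequence in $\M_R$, take ramification points as base points. All $N-2$
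ramification points stay within bounded distance of them, so $\Sigma_\infty$ has
$N$ ends. Thus no punctures collide. There are finitely many markings and
$|s(x_\nu)|\le R$, so a subsequence converges in $\M_R$. (For an arbitrary
sequence in $\M/\R$, taking limits at every ramification point gives a tree of
covers. This is the compactification of \cite[\S2.7]{HT1}.)

(a) A sequence of counterexamples based at $x$ would contradict
Proposition~\ref{prop:limit}(b).

(b) Along a sequence of base points whose distance to the vertices tends to
infinity, $\Sigma_\infty$ is a cylinder. Exponential growth at both ends makes the
eigenfunction expansion of $\sigma_\infty$ finite. Its terms with the largest and
smallest eigenvalues dominate as $s\to\pm\infty$, so both have the winding number
of $\sigma_\infty$. By monotonicity of winding numbers, so do all the terms. Hence
$\sigma_\infty=\Pi\sigma_\infty$, and (b) follows.

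(c) On an edge $e$, the logarithm of the $L^2$ norm of $\Pi\sigma$ on a circle has
$s$-derivative in $[\lambda_e^-,\lambda_e^+]$. By (a) and (b), it differs from
$\log|\sigma|$ by a bounded amount outside a fixed neighborhood of the vertices.
The rest of the path consists of boundedly many pieces of bounded length, to which
(a) applies.

(d) Each edge on the path from $x$ to $y$ is traversed towards a set $I$ that
contains at most one of $i,j,k$. By \eqref{eq:order} and \eqref{eq:proper},
$\eta(I)\ge n_I>m_I\theta$. So $\lambda_e^\pm$ have the sign opposite to that of
$m_I$, which is the sign of $\Delta_e$. Only finitely many ratios $\eta(I)/m_I$
occur, so these eigenvalues are bounded away from zero. Now apply (c).

(e) Take a sequence of counterexamples with $\rho\to\infty$, based in $Z$. The
covers $\Sigma_Z$ converge to $\Sigma_\infty$ in the moduli space of covers with
the same ends. By Lemma~\ref{lem:dim} for that moduli space, $\sigma_\infty$ lies
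in a fiber of a rank two bundle $V(\eta)$ whose nonzero elements are nowhere zero.
So it is a limit of nowhere zero solutions on the $\Sigma_Z$. It is also the limit
of the rescaled forms $\sigma$, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} F. Bourgeois and K. Mohnke, \emph{Coherent orientations in
symplectic field theory}, Math. Z. \textbf{248} (2004), 123--146.

\bibitem{CJMR} R. Cavalieri, P. Johnson, H. Markwig and D. Ranganathan,
\emph{Counting curves on Hirzebruch surfaces: tropical geometry and the Fock
space}, arXiv:1706.05401.

\bibitem{GPS} M. Gross, R. Pandharipande and B. Siebert, \emph{The tropical
vertex}, Duke Math. J. \textbf{153} (2010), 297--362.

\bibitem{HWZ} H. Hofer, K. Wysocki and E. Zehnder, \emph{Properties of
pseudo-holomorphic curves in symplectizations II}, Geom. Funct. Anal.
\textbf{5} (1995), 270--328.

\bibitem{HT1} M. Hutchings and C. H. Taubes, \emph{Gluing pseudoholomorphic
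curves along branched covered cylinders I}, J. Symplectic Geom. \textbf{5}
(2007), 43--137; arXiv:math/0701300.

\bibitem{HT2} M. Hutchings and C. H. Taubes, \emph{Gluing pseudoholomorphic
curves along branched covered cylinders II}, J. Symplectic Geom. \textbf{7}
(2009), 29--133; arXiv:0705.2074.

\bibitem{KS} M. Kontsevich and Y. Soibelman, \emph{Affine structures and
non-Archimedean analytic spaces}, in The unity of mathematics, Progr. Math.
\textbf{244}, Birkh\"auser, 2006.

\bibitem{MR} T. Mandel and H. Ruddat, \emph{Tropical quantum field theory, mirror
polyvector fields, and multiplicities of tropical curves}, arXiv:1902.07183.

\bibitem{Mi} G. Mikhalkin, \emph{Enumerative tropical algebraic geometry in
$\R^2$}, J. Amer. Math. Soc. \textbf{18} (2005), 313--377.

\bibitem{NS} T. Nishinou and B. Siebert, \emph{Toric degenerations of toric
varieties and tropical curves}, Duke Math. J. \textbf{135} (2006), 1--51.

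\bibitem{Ro} J. Rooney, \emph{Cobordism maps in embedded contact homology},
arXiv:1912.01048.

\bibitem{Ty} I. Tyomkin, \emph{Enumeration of rational curves with cross-ratio
constraints}, Adv. Math. \textbf{305} (2017), 1356--1383.

\end{thebibliography}
\end{document}
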